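\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathfrak{X}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Groups with only finite-dimensional irreducible representations
are Noetherian-by-abelian-by-finite}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a group whose irreducible representations over some field of
characteristic zero are all finite-dimensional. It is expected that $G$ must be
virtually abelian. We prove that $G$ is amenable and is virtually abelian modulo
a Noetherian normal subgroup. This settles the question for every group that
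contains no amenable Noetherian subgroups other than virtually polycyclic ones,
and in particular for all elementary amenable groups. The general case remains open.

\medskip
\noindent {\bf MSC 2020}: Primary: 20C07. Secondary: 16S34, 20E15, 43A07.

\smallskip
\noindent {\bf Keywords}: group algebra, simple module, induced module,
Noetherian group, amenability
\end{abstract}

\section{Introduction}

By a theorem of E.~Thoma \cite{Th}, the irreducible unitary representations of a
countable group are all finite-dimensional exactly when the group is virtually
abelian. The corresponding question for irreducible representations in the
algebraic sense is much less well understood. A topologically irreducible
representation need not contain any simple submodule, so Thoma's theorem does
not by itself produce infinite-dimensional simple modules.

For a field $F$, we follow B.A.F.~Wehrfritz \cite{W1} and write $\X_F$ for the
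class of groups $G$ such that every simple $F[G]$-module has finite dimension
over $F$. Countable virtually abelian groups lie in $\X_\C$, and the problem is
to prove the converse.

\medskip
\noindent{\bf Conjecture.} {\it If $F$ has characteristic zero, then every group
in $\X_F$ is virtually abelian.}

\medskip
The problem has been studied since about 1980; see \cite{Fa, W1, PT}. It has
reappeared in the work of L.O.~Clark, B.~Steinberg and D.W.~van Wyk
\cite[Section 4]{CSW}, whose description of the CCR Steinberg algebras depends
on knowing which group algebras are CCR. Some restriction on $F$ is necessary,
since J.E.~Roseblade \cite{Ro} showed that polycyclic groups lie in $\X_F$ when
$F$ is finite. The conjecture is known for the following groups:
\begin{itemize}
\item[i)] solvable groups (R.L.~Snider \cite{Sn} and Wehrfritz \cite{W2});
\item[ii)] locally finite groups (B.~Hartley \cite{Ha});
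\item[iii)] countable linear groups and countable torsion groups, at least for
$F=\C$ (see D.S.~Passman and W.V.~Temple \cite{PT}, and the summary in \cite{CSW}).
\end{itemize}

Our main result (Theorem~\ref{main}) needs no structural assumption on the
group. It says that every group in $\X_F$ is amenable and has a Noetherian
normal subgroup with virtually abelian quotient. Here a group is called
{\it Noetherian} when all its subgroups are finitely generated. The conjecture
follows for all elementary amenable groups (Corollary~\ref{classes}).

This falls short of the full conjecture. What remains is to exclude groups that
are at once Noetherian, amenable and residually finite, and whose virtual first
Betti number is infinite (Proposition~\ref{residue}). We have not been able to
do so. However, we know of no amenable Noetherian group at all that is not
virtually polycyclic.

The proof starts from the observation that a finitely generated group in
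$\X_\Q$ has only countably many simple modules, and uses this twice. First, we
show that inducing a simple module to a strictly larger finitely generated
subgroup gives either a simple quotient of larger dimension or two different
maximal submodules. An infinite ascending chain of subgroups would then yield
either an infinite-dimensional simple module or uncountably many simple modules.
Second, for a nonamenable group we impose countably many independent systems of
relations on a free module of finite rank, each system ruling out one simple
quotient. Constructing simple modules by such a sequence of relations goes back
to E.~Formanek \cite{Fo}. The independence we need comes from a theorem of
L.~Bartholdi \cite{Ba}, which P.~Kropholler and K.~Lorensen \cite{KL} used to
prove that groups with a Noetherian group algebra are amenable. The facts about
induced modules are proved in the Appendix.

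\section{On the structure of groups in $\X_F$}

Throughout, $F$ is a field of characteristic zero and modules are left modules.
Our general reference for group algebras is \cite{Pa}.

The {\it degree} of a maximal left ideal $L$ of $F[G]$ is
$\deg L=\dim_F F[G]/L$. Let $k$ be a subfield of $F$, let $A\leq B$ be groups,
and let $L$ and $L'$ be maximal left ideals of $k[A]$ and $F[B]$. We say that
$L'$ {\it lies over} $L$ if $L\subseteq L'$. In that case $L'\cap k[A]=L$, so
$k[A]/L$ embeds in $F[B]/L'$. We will use four standard facts.

\begin{itemize}
\item[(1)] {\it Some maximal left ideal of $F[B]$ lies over $L$.}

Indeed, $F[B]$ is a free right $k[A]$-module with a basis containing $1$, so
$F[B]L$ is proper. It follows that $\X_F$ is closed under taking subgroups. It
is clearly closed under taking quotients.

\item[(2)] {\it Let $A_0\leq A_1\leq\cdots$ have union $A$, and let $L_n$ be
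maximal left ideals of $F[A_n]$, each lying over the preceding one. Then
$\bigcup_n L_n$ is a maximal left ideal of $F[A]$ of degree $\sup_n\deg L_n$.}

Indeed, the quotient is the union of the simple modules $F[A_n]/L_n$.

\item[(3)] {\it A finitely generated group $G$ in $\X_F$ lies in $\X_\Q$.}

Let $V$ be a simple $\Q[G]$-module. By (1), $\Q[G]/\mathrm{Ann}(V)$ is a
quotient of a subring of some $M_n(F)$. It is thus a finitely generated
primitive $\Q$-algebra satisfying a polynomial identity. Such an algebra is
finite-dimensional, by Kaplansky's theorem, the Artin--Tate lemma and the
Nullstellensatz (see \cite[Chapter 13]{MR}).

\item[(4)] {\it If $G\in\X_\Q$ is finitely generated and $A\leq G$, then
$\Q[A]$ has only countably many maximal left ideals.}

For $A=G$, such an ideal is determined by a homomorphism $G\to GL_d(\Q)$ and a
vector in $\Q^d$. The general case follows from (1).
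\end{itemize}

We will also use the following published results.

\begin{itemize}
\item[(W)] A solvable group in $\X_F$ is virtually abelian
\cite[Theorem 1]{W2}. Hence so is a virtually solvable group in $\X_F$.
\item[(H)] A locally finite group in $\X_F$ is virtually abelian \cite{Ha}.
\item[(T)] A subgroup of $GL_n(F)$ with no nonabelian free subgroup is
virtually solvable \cite{Ti}. By theorems of Platonov and Zassenhaus, it then
has a solvable normal subgroup whose index and derived length are bounded in
terms of $n$ alone (see \cite[Chapters 3 and 10]{W0}).
\item[(B)] If $G$ is nonamenable and $k$ is any field, then for some $n\geq1$
there is an injective $k[G]$-module homomorphism $k[G]^{n+1}\to k[G]^n$
(see \cite{Ba} and \cite{KL}).
\end{itemize}

\begin{theorem}\label{noeth}
Every finitely generated group in $\X_F$ is Noetherian.
\end{theorem}

\begin{proof}
Let $G$ be such a group. By (3) we may take $F=\Q$. If $G$ is not Noetherian,
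it contains a strictly increasing sequence $A_0<A_1<\cdots$ of finitely
generated subgroups, with $A_0$ trivial. Let $A$ be the union.

Consider the rooted tree whose vertices at level $n$ are the maximal left
ideals of $\Q[A_n]$, the children of a vertex being the vertices of the next
level that lie over it. Every vertex has a child by (1). By (2), each infinite
branch $(L_n)$ gives a maximal left ideal $\bigcup_n L_n$ of $\Q[A]$. The branch
is recovered by intersecting this ideal with the algebras $\Q[A_n]$. So (4)
shows that there are only countably many branches.

It follows that some vertex lies on exactly one branch. For otherwise every
vertex would have two incomparable descendants, and there would be uncountably
many branches. Let $(L_n)$ be the branch through such a vertex. For all large
$n$, the ideal $L_{n+1}$ is the only child of $L_n$, and
Corollary~\ref{branch}~b) gives
\[
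\deg L_{n+1}>\deg L_n .
\]
Thus $\bigcup_n L_n$ has infinite degree. This is impossible, because $A$ is a
subgroup of $G$ and so lies in $\X_\Q$.
\end{proof}

The next result is close to the torsion case of the conjecture, and we claim no
novelty for it. Its proof is a form of I.N.~Herstein's positivity argument
(see \cite{Pa}).

\begin{proposition}\label{indic}
Every infinite finitely generated group in $\X_F$ has an infinite virtually
abelian quotient.
\end{proposition}

\begin{proof}
Let $G$ be such a group; again we may take $F=\Q$. Choose a finite symmetric
generating set $S$ and put
\[
b=\sum_{s\in S}s, \qquad \lambda=|S|+\tfrac12 .
\]
In $\ell^1(G)$, the element $\lambda-b$ has the inverse
$\sum_{j\geq0}\lambda^{-j-1}b^j$, whose support is all of $G$. Hence $\lambda-b$
has no left inverse in $\Q[G]$, and it lies in a maximal left ideal $L$. Then
$\lambda$ is an eigenvalue of $b$ on $V=\Q[G]/L$.

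As $\lambda$ is not an algebraic integer, the image of $G$ in $GL(V)$ is
infinite. This image is Noetherian by Theorem~\ref{noeth}, so it has no
nonabelian free subgroup. By (T) and (W), it is virtually abelian.
\end{proof}

\begin{theorem}\label{main}
Let $F$ be a field of characteristic zero and let $G\in\X_F$. Then
\begin{itemize}
\item[a)] $G$ is amenable;
\item[b)] $G$ has a Noetherian normal subgroup $N$ such that $G/N$ is virtually
abelian.
\end{itemize}
\end{theorem}

\begin{proof}
a) A group is amenable when its finitely generated subgroups are. So we may
assume that $G$ is finitely generated, and then that $F=\Q$. Suppose that $G$ is
not amenable. By Proposition~\ref{indic}, it contains an element $g$ of infinite
order.

Let $R=\F_2[G]$, where $\F_2$ is the field with two elements, and let a bar
denote reduction modulo $2$. By (B), $R^{n+1}$ embeds in $R^n$ for some $n$.
Iterating, we see that $R^{2n}$ embeds in $R^n$. We write elements of $R^n$ as
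rows, so there are $X,Y\in M_n(R)$ such that $uX+vY=0$ only when $u=v=0$. For
each $m\geq0$, choose $B_m\in M_n(\Z[G])$ with $\bar B_m=XY^m$. By induction on
the number of terms, finite sums satisfy
\[
(*)\qquad \sum_m u_m\bar B_m=0 \ \text{ with } u_m\in R^n
\quad\Longrightarrow\quad u_m=0 \ \text{ for all } m .
\]

By (4), there is a sequence $V_0,V_1,\dots$ containing every simple
$\Q[G]$-module up to isomorphism. Let $f_m\in\Z[x]$ be a primitive polynomial
which is a rational multiple of the characteristic polynomial of $g$ on $V_m$,
and set $a_m=f_m(g)$. Then $a_mV_m=0$. Also, $\bar a_m$ is a nonzero element of
the domain $\F_2[\langle g\rangle]$, over which $R$ is free on either side. So
$\bar a_m$ is not a zero divisor in $R$. Define
\[
C_m=2I_n+a_mB_m\in M_n(\Z[G]),
\]
and consider the module homomorphism
\[
\Phi:\bigoplus_{m\geq0}\Q[G]^n\longrightarrow\Q[G]^n,\qquad
\Phi\big((u_m)_m\big)=\sum_m u_mC_m .
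\]

We claim that $\Phi$ is injective. A nonzero element of its kernel could be
rescaled to have integer coefficients that are not all even. Reducing modulo
$2$ would give $\sum_m(\bar u_m\bar a_m)\bar B_m=0$. By $(*)$, this forces
$\bar u_m\bar a_m=0$, and hence $\bar u_m=0$, for every $m$. This contradiction
proves the claim.

The image of $\Phi$ is therefore free of infinite rank. In particular it is not
finitely generated, so it is a proper submodule of $\Q[G]^n$. It lies in a
maximal submodule, so for some $m$ there is a nonzero homomorphism
$\Q[G]^n\to V_m$ vanishing on it. This homomorphism has the form $u\mapsto uv$
for a nonzero column $v\in V_m^n$. It vanishes on the rows of $C_m$, so
$C_mv=0$. But $a_mV_m=0$ gives $C_mv=2v\neq0$. Hence $G$ is amenable.

\medskip
b) We return to an arbitrary $G\in\X_F$. Consider pairs $(H,L)$, where $H$ is a
finitely generated subgroup of $G$ and $L$ is a maximal left ideal of $F[H]$.
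There is a pair $(H,L)$ such that
\[
(**)\qquad \deg L'=\deg L \ \text{ for every pair $(H',L')$ with $H\leq H'$ and
$L\subseteq L'$.}
\]
Indeed, otherwise (2) would give a subgroup of $G$ with an infinite-dimensional
simple module. Fix such a pair and put $d=\deg L$.

Let $\mathcal M$ be the set of maximal left ideals of $F[G]$ lying over $L$.
For $M\in\mathcal M$, the module $F[G]/M$ is finite-dimensional, so it is
already simple for some finitely generated subgroup containing $H$. Thus
$\deg M=d$ by $(**)$. Let $N$ be the normal subgroup of $G$ consisting of the
elements that act trivially on $F[G]/M$ for all $M\in\mathcal M$.

We first show that $N\leq H$. Suppose that $x\in N\setminus H$, and set
$H'=\langle H,x\rangle$. By $(**)$ and Corollary~\ref{branch}~b), two distinct
maximal left ideals $L_1,L_2$ of $F[H']$ lie over $L$. By (1), each $F[H']/L_i$
embeds in $F[G]/M$ for some $M\in\mathcal M$, so $x$ acts trivially on it. By
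$(**)$, the natural maps $F[H]/L\to F[H']/L_i$ are bijective. They give a linear
bijection
\[
F[H']/L_1\longrightarrow F[H']/L_2
\]
that takes $1+L_1$ to $1+L_2$ and commutes with $H$ and with $x$. Comparing
annihilators, we get $L_1=L_2$, a contradiction. So $N\leq H$, and $N$ is
Noetherian by Theorem~\ref{noeth}.

It remains to study $G/N$. For each $M\in\mathcal M$, the image of $G$ in
$GL(F[G]/M)\simeq GL_d(F)$ is amenable by a). By (T), there are integers $j$ and
$\ell$, independent of $M$, such that this image has a solvable normal subgroup
of index at most $j$ and derived length at most $\ell$. Let $E$ be the normal
subgroup of $G$ generated by all $j!$-th powers. Then the $\ell$-th derived
subgroup of $E$ is contained in $N$.

The group $G/E$ is a torsion group in $\X_F$. It is locally finite by
Proposition~\ref{indic}, and hence virtually abelian by (H). It follows that
$G/N$ is virtually solvable. By (W), it is virtually abelian.
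\end{proof}

\begin{remark}
For a finitely generated group $G$, the proof of (3) only needs that every
primitive quotient of $F[G]$ satisfies a polynomial identity. This weaker
assumption therefore already implies that $G$ is Noetherian and amenable.
\end{remark}

We can now describe what a counterexample to the conjecture would have to
contain. The {\it virtual first Betti number} of a finitely generated group is
the supremum of the integers $r$ such that some subgroup of finite index maps
onto $\Z^r$.

\begin{proposition}\label{residue}
Suppose that $G\in\X_F$ is not virtually abelian, and let $N$ be as in
Theorem~\ref{main}. Then the amenable Noetherian group $N$ has the following
properties:
\begin{itemize}
\item[a)] it is not virtually solvable;
\item[b)] its virtual first Betti number is infinite;
\item[c)] each of its subgroups is an intersection of subgroups of finite
index. In particular, $N$ is residually finite.
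\end{itemize}
\end{proposition}

\begin{proof}
a) The class of virtually solvable groups is closed under extensions. So if $N$
were virtually solvable, $G$ would be too, contrary to (W).

\medskip
b) Suppose that the virtual first Betti number is $r<\infty$, and let $N_0$ be a
subgroup of finite index mapping onto $\Z^r$. The group $D=[N_0,N_0]$ is
finitely generated, and it is infinite by a). By Proposition~\ref{indic}, $D$ has
a subgroup $D_1$ of finite index with infinite abelianization, and we may take
$D_1$ to be characteristic in $D$. Then $N_0/[D_1,D_1]$ is virtually polycyclic,
of Hirsch length greater than $r$. It is virtually abelian by (W). So a subgroup
of finite index in $N$ maps onto $\Z^{r+1}$, a contradiction.

\medskip
c) Let $A\leq N$, and let $B$ be the intersection of the subgroups of finite
index in $N$ that contain $A$. Suppose that $A\neq B$. As $B$ is finitely
generated, Corollary~\ref{branch}~a) gives a proper subgroup $B_0$ of finite
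index in $B$ with $A\leq B_0$. The permutation module $F[B/B_0]$ is semisimple,
so one of its simple summands contains a vector that is fixed by $A$ but not by
$B$. By (1), this summand embeds in a simple $F[N]$-module, which is
finite-dimensional. Proposition~\ref{malcev} now gives a subgroup of finite
index in $N$ that contains $A$ but not $B$. This contradicts the definition
of $B$.
\end{proof}

\begin{corollary}\label{classes}
Let $G$ be a group whose amenable, residually finite, Noetherian subgroups are
all virtually polycyclic; for instance, let $G$ be elementary amenable. If
$G\in\X_F$, then $G$ is virtually abelian. When $G$ is countable, $G\in\X_\C$ if
and only if $G$ is virtually abelian.
\end{corollary}

\begin{proof}
The first assertion follows from Proposition~\ref{residue}, and the converse
over $\C$ is \cite[Corollary 4.2]{CSW}.

To see that elementary amenable groups satisfy the hypothesis, recall from
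\cite{Ch} that they are built from finite and abelian groups by extensions and
directed unions. A Noetherian group that is a directed union of subgroups is
equal to one of them, and the class of virtually polycyclic groups is closed
under extensions. By transfinite induction, every Noetherian elementary amenable
group is virtually polycyclic.
\end{proof}

\section{Appendix}

This section contains the results on induced modules used above. They rely on
nothing from Section~2 except the terminology and fact (1). We begin with an
instance of A.I.~Mal'cev's method of reduction modulo a maximal ideal.

\begin{proposition}\label{malcev}
Let $B$ be a finitely generated group and $U$ a finite-dimensional
$F[B]$-module. Let $u\in U$ and $b\in B$ satisfy $bu\neq u$. Then some subgroup
of finite index in $B$ contains the stabilizer of $u$ but does not contain $b$.
\end{proposition}

\begin{proof}
Identify $U$ with $F^n$. There is a finitely generated subring $\Lambda$ of $F$
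such that $B$ acts through $GL_n(\Lambda)$, the vector $u$ lies in $\Lambda^n$,
and some coordinate of $bu-u$ is a unit of $\Lambda$. Let $\mathfrak m$ be a
maximal ideal of $\Lambda$. The field $\Lambda/\mathfrak m$ is finitely generated
as a ring, and hence finite. The stabilizer of the image of $u$ in
$(\Lambda/\mathfrak m)^n$ has the required properties.
\end{proof}

\begin{corollary}\label{branch}
Let $B\in\X_F$ be finitely generated, and let $A$ be a proper subgroup of $B$.
\begin{itemize}
\item[a)] $A$ is contained in a proper subgroup of finite index in $B$.
\item[b)] Let $L$ be a maximal left ideal of $F[A]$. If exactly one maximal left
ideal $L'$ of $F[B]$ lies over $L$, then $\deg L'>\deg L$.
\end{itemize}
\end{corollary}

\begin{proof}
a) Let $P=F[B/A]$, let $\delta\in P$ be the basis vector given by the coset $A$,
and let $P_0$ be the submodule of vectors whose coefficients have sum zero. Then
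$P_0$ is nonzero. It is generated by the vectors $s\delta-\delta$, where $s$
runs through a finite generating set of $B$, so it has a maximal submodule $P_1$.

Since $B\in\X_F$, the module $P_0/P_1$ is finite-dimensional, and hence so is
$U=P/P_1$. The image $u$ of $\delta$ in $U$ is fixed by $A$. It is not fixed by
$B$, because the vectors $su-u$ generate $P_0/P_1$. Now apply
Proposition~\ref{malcev}.

\medskip
b) Put $W=F[B]/L'$ and $w=1+L'$. Suppose that $\deg L'=\deg L$. Then
$W\simeq F[A]/L$ as an $F[A]$-module. By a), we can choose a proper subgroup
$B_0$ of finite index in $B$ with $A\leq B_0$. Then $W$ is simple over $F[B_0]$.
Consider the induced module
\[
Z=F[B]\otimes_{F[B_0]}W .
\]
It is generated by $1\otimes w$, and this vector is annihilated by $L$. So $Z$
is a quotient of $F[B]/F[B]L$. By the assumption on $L$, it has exactly one
maximal submodule.

On the other hand, $Z$ is semisimple. To see this, let $K$ be the normal core of
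$B_0$ in $B$. The restriction of $Z$ to $K$ is a direct sum of conjugates of the
restriction of $W$, and these are semisimple by Clifford's theorem. Since
$[B:K]$ is finite and invertible in $F$, Maschke's averaging argument shows that
$Z$ is semisimple over $F[B]$.

A semisimple module with exactly one maximal submodule is simple. But $Z$ maps
onto $W$, and
\[
\dim_F Z=[B:B_0]\,\dim_F W>\dim_F W .
\]
This contradiction shows that $\deg L'>\deg L$.
\end{proof}

\end{document}
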